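# The Rate-Distortion Function of Cluster Point Processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A code for a point pattern need not describe the order of the points. If the points are dependent, however, discarding the order also hides which of them belong together. We determine the resulting rate-distortion function for cluster point processes, with arbitrary dependence inside the clusters and an arbitrary optimal-assignment distortion. It is given by Shannon's formula for a single cluster, with mutual information replaced by a minimum over the partitions of that cluster. The result is nonasymptotic and holds at every distortion level. For a reproduction alphabet $\mathcal Y$ and a fixed cluster size distribution, its error is $O(\log\log|\mathcal Y|)$ nats per point, uniformly in the number of points, and this order cannot be improved. For exponentially many points in high dimension, we obtain an exact single-letter formula. We extend it to sequences of point patterns with memory and evaluate it for Gaussian sources, where dependence lowers the rate at small distortions only beyond a sharp threshold. In fixed dimension, we obtain an explicit formula for Matérn cluster processes.

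## I. Introduction

Many data records are collections of points whose order has no meaning. A code for such a record can save rate in two ways. It can omit the order, which is worth up to $\log n!$ nats for $n$ points, and it can exploit dependence between the points. These savings compete: to predict one point from another, the decoder must know that the two belong together, and this is part of the order information. Our goal is to find the best compromise.

As an example, consider a sensor that observes $k$ indistinguishable particles and reports the set of their states at each of $t$ times. One can encode every report as a set and ignore the motion. One can also link the reports into $k$ tracks, or into shorter pieces of tracks, and encode these. A lossy encoder has much more freedom, because it may choose all reproduction points jointly. We will show that this freedom gains almost nothing.

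Our model is the cluster point process (PP), a union of independent groups of dependent points. It includes Poisson, Neyman–Scott and Gauss–Poisson PPs. More generally, every infinitely divisible finite PP is a cluster PP with a Poisson number of clusters [2, Sec. 10.2].

### A. Prior Work

Koliander, Schuhmacher, and Hlawatsch [1] developed rate-distortion (RD) theory for finite PPs. For $n$ points, their results imply
$$R_{\rm vec}(D)-\log n!\le R(D)\le R_{\rm vec}(D),\tag{1}$$
where $R_{\rm vec}$ is the RD function of the ordered list. For a fixed number of independent Gaussian points, they proved that the lower bound is tight as $D\to0$. They also gave general variational bounds and evaluated them for Poisson PPs. They noted that (1) does not settle the behavior for $n\to\infty$, and they named dependent points, sources with memory, and systematic code constructions as open directions.

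Varshney and Goyal [3] studied unordered samples earlier, and lossless multiset codes are given in [4]. RD results for Poisson processes on the line, under other distortion functions, appear in [5]–[7]. To our knowledge, no matching bounds were known for large patterns of dependent points.

The comparison of mutual information with $\log k$ also governs the alignment of two correlated databases [8]. In channel coding, loss of order is studied through shuffling channels; see [9] and the recent work [10]. PPs with intensity exponential in the dimension were considered in [11].

Several of our tools are borrowed. The minimum over partitions is a Dilworth truncation, which is applied to entropies in [12]. Conditioning on a sample to create approximate independence is the pinning argument of [13], [14], and we combine it with Marton's coupling inequality [15]. Our code uses rejection sampling as in [16] and a bucket representation of sets as in [17].

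### B. Contribution and Paper Organization

Our main result, Theorem 4, states that a PP with $k$ clusters on average satisfies
$$\frac{R(kD)}{k}\approx\inf\ \mathbb E\Big[\min_{\mathcal P}\sum_{B\in\mathcal P}\big(\imath(\mathsf x;\mathsf y_B)-\log k\big)^+\Big].$$
Here, $\mathsf x$ is one cluster, the infimum is over its reproductions $\mathsf y$ with distortion at most $D$, $\mathcal P$ is a partition of the cluster, and $\imath$ is the information density. The gap in (1) is about $\log n$ per point. Our error per point does not depend on $n$, and Theorem 6 shows that its order is optimal. The main difficulty is the converse, which must cover encoders that make the reproductions of different clusters dependent.

Section II describes the model, and Section III states the main result. Sections IV and V prove the lower and upper bounds. Section VI derives exact formulas in high dimension, including sources with memory. Section VII treats Matérn cluster PPs, and Section VIII discusses what remains open.

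### C. Notation

Random quantities are written in sans serif, except for the Greek letter $\xi$. A point pattern is a finite multiset. Logarithms are natural, $a^+=\max\{a,0\}$, and $\log^+a=(\log a)^+$. We write $[t]=\{1,\dots,t\}$ and $x_B=(x_j)_{j\in B}$. For a tuple of length $t$, the symbol $B$ ranges over the nonempty subsets of $[t]$ and $\mathcal P$ over the partitions of $[t]$. We will often use
$$\sum_B t^{-|B|}=(1+1/t)^t-1\le e-1.\tag{2}$$
Unless stated otherwise, $C$ is an absolute constant that may change from line to line.

## II. Cluster Point Processes

### A. Source Model

Let $\mathcal X$ be a standard Borel space. A *cluster* is a random tuple $\mathsf x=(\mathsf x_1,\dots,\mathsf x_{\mathsf t})$ of points in $\mathcal X$, where $\mathsf t\ge1$ and $\mathbb E[\mathsf t\log\mathsf t]<\infty$. Its law $P_t$ given $\mathsf t=t$ is arbitrary.

*Definition 1:* Let $\mathsf x^{(1)},\mathsf x^{(2)},\dots$ be i.i.d. clusters. Let $\mathsf K$ be an independent nonnegative integer with
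$$\mathbb E[\mathsf K]=k\ge1,\qquad \mathbb E[\mathsf K^2]\le2k^2.$$
The *cluster PP* $\mathsf X$ is the multiset of all points of $\mathsf x^{(1)},\dots,\mathsf x^{(\mathsf K)}$.

Both a deterministic and a Poisson $\mathsf K$ are allowed. The pattern $\mathsf X$ does not record cluster membership.

### B. Distortion Function

Let $\mathcal Y$ be a finite reproduction alphabet, and let $\rho\colon\mathcal X\times\mathcal Y\to[0,\infty]$ be measurable. Euclidean reproduction alphabets will be handled by rounding. For tuples, set $\rho(x,y)=\sum_j\rho(x_j,y_j)$. For patterns of equal cardinality, $\rho(X,Y)$ is the minimum of this sum over all one-to-one assignments. For unequal cardinalities, it is infinite. The RD function is
$$R(D)=\inf\{I(\mathsf X;\mathsf Y):\mathbb E[\rho(\mathsf X,\mathsf Y)]\le D\}.$$

*Remark 2:* The unnormalized squared OSPA distortion of [1] uses $\rho(x,y)=\min\{\|x-y\|^2,c^2\}$ and charges $c^2$ for each unmatched point. Padding or truncating $\mathsf Y$ to cardinality $|\mathsf X|$ by a fixed rule does not increase this distortion. Its RD function therefore lies between $R(D)-H(|\mathsf X|)$ and $R(D)$. Since $H(|\mathsf X|)\le1+\log(1+k\mathbb E[\mathsf t])$, Theorem 4 below holds for it as well.

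## III. Rate-Distortion Function for Cluster Point Processes

A *test channel* consists of a probability kernel from $\mathcal X^t$ to $\mathcal Y^t$ for each $t$. It turns a cluster $\mathsf x$ into a tuple $\mathsf y$, and its distortion is $\mathbb E[\rho(\mathsf x,\mathsf y)]$. Let $Q_{t,B}$ be the law of $\mathsf y_B$ given $\mathsf t=t$. For $x\in\mathcal X^t$, define
$$\imath_B(x,y_B)=\log\frac{\Pr[\mathsf y_B=y_B\mid\mathsf x=x]}{Q_{t,B}(y_B)}.$$

*Definition 3:* For a test channel, let
$$J_k=\mathbb E\Big[\min_{\mathcal P}\sum_{B\in\mathcal P}\big(\imath_B(\mathsf x,\mathsf y_B)-\log k\big)^+\Big].\tag{3}$$
We denote by $r_k(D)$ the infimum of $J_k$ over all test channels of distortion at most $D$.

The error terms are expressed through
$$\Lambda=\max\{2,\lceil\log|\mathcal Y|\rceil\},\qquad \mathcal E=\mathbb E[\mathsf t\log(\mathsf t\Lambda)].$$
Note that $1\le\mathbb E[\mathsf t]\le\mathcal E/\log2$.

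*Theorem 4:* There is an absolute constant $C$ with the following property. For every cluster PP, every $\rho$, and every $D\ge0$, either $R(kD)=r_k(D)=\infty$ or
$$\Big|\frac{R(kD)}k-r_k(D)\Big|\le C\,\mathcal E.\tag{4}$$

The two inequalities in (4) are proved in Theorems 7 and 10. Taking Hamming distortion and $D=0$ gives the entropy.

*Corollary 5:* For a cluster PP on a finite set $\mathcal X=\mathcal Y$, let $P_{t,B}$ be the marginal of $P_t$ on $B$. Then
$$\bigg|\frac{H(\mathsf X)}k-\mathbb E\Big[\min_{\mathcal P}\sum_{B\in\mathcal P}\log^+\frac1{kP_{\mathsf t,B}(\mathsf x_B)}\Big]\bigg|\le C\,\mathcal E.$$

The alphabet size cannot be removed from (4). The next result, proved in Appendix A, shows that the error term is attained up to a constant factor.

*Theorem 6:* Fix $t\ge2$. There is a sequence of cluster PPs with $k\to\infty$ clusters of size $t$, together with distortion functions and levels $D$, such that $\Lambda\to\infty$ and
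$$r_k(D)-R(kD)/k\ge(t-1-o(1))\log\Lambda.$$

## IV. Lower Bound

We prove a more flexible statement than Theorem 4 requires. A *weight family* is a collection of measurable functions $g_B\colon\mathcal X^t\times\mathcal Y^B\to[0,\infty)$, one for each $t$ and $B$, such that
$$\int g_B(x,y_B)\,\mathrm dP_t(x)\le1\quad\text{for all }y_B.\tag{5}$$
For real $n\ge1$, set
$$j_n(x,y)=\min_{\mathcal P}\sum_{B\in\mathcal P}\log^+\frac{g_B(x,y_B)}n.$$

*Theorem 7:* Let $\mathbb E[\rho(\mathsf X,\mathsf Y)]\le kD$. There is a test channel of distortion at most $D$ such that, for every weight family,
$$I(\mathsf X;\mathsf Y)\ge k\big(\mathbb E[j_k(\mathsf x,\mathsf y)]-C\mathcal E\big).\tag{6}$$
In particular, $R(kD)\ge k(r_k(D)-C\mathcal E)$.

The essential case is that of a fixed number of clusters of equal size.

*Lemma 8:* Let $\mathsf x^{(1)},\dots,\mathsf x^{(N)}$ be i.i.d. with law $P_t$. Let $\mathsf y^{(1)},\dots,\mathsf y^{(N)}\in\mathcal Y^t$ be jointly distributed with them in any way, and let $\mathsf Y$ be the multiset of all $Nt$ points $\mathsf y^{(i)}_j$. For every weight family,
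$$I(\mathsf x^{(1:N)};\mathsf Y)\ge\sum_{i=1}^N\mathbb E\big[j_N(\mathsf x^{(i)},\mathsf y^{(i)})\big]-CNt\log(t\Lambda).$$

The proof is given in Appendix B. It bounds the chance that a fresh cluster is matched well by some tuple of points of $\mathsf Y$. Such a tuple splits into blocks that come from distinct $\mathsf y^{(i)}$. If the $\mathsf y^{(i)}$ were independent, the chances for these blocks would multiply, which explains the minimum over partitions. We create the required independence by revealing a few of the $\mathsf y^{(i)}$ and dividing the others into batches.

*Proof of Theorem 7:* Realize $\mathsf Z=(\mathsf K,\mathsf x^{(1:\mathsf K)})$ so that $\mathsf Z-\mathsf X-\mathsf Y$ is a Markov chain. Then $I(\mathsf X;\mathsf Y)=I(\mathsf Z;\mathsf Y)$. An optimal assignment associates a tuple $\mathsf y^{(i)}$ with each $\mathsf x^{(i)}$. Consider the probability measure
$$A\mapsto\frac1k\,\mathbb E\Big[\sum_{i=1}^{\mathsf K}\mathbb 1_A(\mathsf x^{(i)},\mathsf y^{(i)})\Big].$$
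Its first marginal is the cluster law. It therefore defines a test channel, whose distortion is at most $D$.

Let $\mathsf N_t$ be the number of clusters of size $t$, and let $\mathsf N=(\mathsf N_t)_t$. Let $\mathsf Z_t$ be the list of these clusters and $\mathsf Y_t$ the multiset of their reproduction points. To recover $(\mathsf Y_t)_t$ from $\mathsf Y$, it suffices to label each point with a size $t$. Coding the labels with the probabilities $1/(t(t+1))$ gives $H((\mathsf Y_t)_t\mid\mathsf Y)\le2k\mathcal E$. Given $\mathsf N$, the lists $\mathsf Z_t$ are independent and have i.i.d. entries. Hence,
$$I(\mathsf X;\mathsf Y)\ge\sum_tI(\mathsf Z_t;\mathsf Y_t\mid\mathsf N)-2k\mathcal E.$$

We apply Lemma 8 to each term, conditionally on $\mathsf N$. The errors sum to $Ck\mathcal E$. For a cluster of size $t$, the inequality $\mathsf N_t\le\mathsf K$ implies
$$j_{\mathsf N_t}\ge j_k-t\log^+(\mathsf K/k)\ge j_k-t\mathsf K/k.$$
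The last terms have expected sum $\mathbb E[\mathsf t]\,\mathbb E[\mathsf K^2]/k\le2k\mathbb E[\mathsf t]$. This proves (6).

Finally, choose $g_B=e^{\imath_B}$ for the test channel just constructed, with $g_B=0$ where $Q_{t,B}$ vanishes. Then (5) holds and $\mathbb E[j_k]=J_k\ge r_k(D)$. ∎

*Remark 9:* Suppose that $|\mathsf Y|\le|\mathsf X|$ and that several source points may share a reproduction point. Each point of $\mathsf Y$ then receives a list of size labels and an end symbol, at an extra cost of $Ck\mathbb E[\mathsf t]$. The rest of the proof is unchanged. Thus, Theorem 4 also holds for the smaller nearest-neighbor distortion $\sum_{x\in X}\min_{y\in Y}\rho(x,y)$ under this cardinality constraint.

## V. Upper Bound

The code cuts each cluster into blocks and quantizes the blocks with codebooks shared by all clusters. It then transmits the multiset of codebook indices. It acts on a single pattern and has variable length.

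*Theorem 10:* For every test channel of distortion at most $D$,
$$R(kD)\le k(J_k+C\mathcal E).$$

*Proof:* The one-block partition gives
$$J_k\le H(\mathsf y\mid\mathsf t)\le\Lambda\mathbb E[\mathsf t].\tag{7}$$
Let $\mathcal P^*$ be the first minimizing partition in (3), in some fixed order, and let $\ell_B=\lceil(\imath_B-\log k)^+\rceil$. Let $p_{B,\ell}(x)$ be the probability, given $\mathsf x=x$, of the event $\{B\in\mathcal P^*,\ \ell_B=\ell\}$. Let $W_{B,\ell}(\cdot\mid x)$ be the law of $\mathsf y_B$ given $\mathsf x=x$ and this event. By the definition of $\ell_B$,
$$W_{B,\ell}(\cdot\mid x)\le\frac{ke^\ell}{p_{B,\ell}(x)}\,Q_{t,B}.\tag{8}$$

*Encoder.* For each $(t,B)$, the codebook contains an infinite i.i.d. sequence with law $Q_{t,B}$, independent of the source. Given $\mathsf X$, the encoder draws a list of clusters from the conditional law of $(\mathsf K,\mathsf x^{(1:\mathsf K)})$. It passes each cluster through the test channel and computes $\mathcal P^*$ and the levels $\ell_B$.

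For each $B\in\mathcal P^*$, it performs rejection sampling along the sequence for $(t,B)$, using the target $W_{B,\ell_B}$ and the bound (8). Averaged over the codebook, the accepted entry has the target law, and its index $\mathsf n$ is geometric with mean $ke^{\ell_B}/p_{B,\ell_B}(x)$.

Let $\mathsf Y$ consist of the points of all accepted entries. Each block has the same expected distortion as under the test channel. Since distortion is additive over blocks, $\mathbb E[\rho(\mathsf X,\mathsf Y)]\le kD$.

*Description.* An index $\mathsf n$ is determined by its residue modulo $\lceil k\rceil$ and by $\mathsf q=\lceil\mathsf n/\lceil k\rceil\rceil$. For each residue in turn, we list the triples $(t,B,q)$ with that residue and append an end symbol. We give the end symbol probability $1/2$ and a triple probability
$$\frac12\cdot\frac1{t(t+1)}\cdot\frac{t^{-|B|}}2\cdot\frac{q^{-1-1/\Lambda}}{1+\Lambda}.$$
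By (2), these probabilities sum to at most one. The description and the codebook determine $\mathsf Y$, and the codebook is independent of $\mathsf X$. Therefore,
$$I(\mathsf X;\mathsf Y)\le k\Big(1+\frac1\Lambda\Big)\mathbb E\Big[\sum_{B\in\mathcal P^*}\log\mathsf q_B\Big]+Ck\mathcal E.\tag{9}$$

*Length.* Since $\mathsf q\le1+\mathsf n/k$, Jensen's inequality bounds the conditional mean of $\log\mathsf q_B$ by $\ell_B+\log(2/p_{B,\ell_B})$. The numbers $w_{B,\ell}=t^{-|B|}e^{-\ell/\Lambda}/(1+\Lambda)$ sum to at most $2$ over all $B$ and $\ell\ge0$. Using $p\log(w/p)\le w$, we obtain
$$\mathbb E\Big[\sum_{B\in\mathcal P^*}\log\frac1{p_{B,\ell_B}}\Big]\le2+\mathbb E\Big[\sum_{B\in\mathcal P^*}\Big(|B|\log\mathsf t+\frac{\ell_B}\Lambda+\log(1+\Lambda)\Big)\Big].$$
Moreover, $\mathbb E[\sum_{B\in\mathcal P^*}\ell_B]\le J_k+\mathbb E[\mathsf t]$. By (7), the right-hand side above is thus at most $C\mathcal E$, and the expectation in (9) is at most $J_k+C\mathcal E$. A second use of (7) absorbs the factor $1+1/\Lambda$. ∎

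## VI. Point Processes in High Dimension

When the number of points is exponential in their dimension, the order information is a constant fraction of the vector rate. In this regime, Theorem 4 gives the RD function exactly.

### A. Single-Letter Formula

Fix $t$ and a random tuple $\xi=(\xi_1,\dots,\xi_t)\in\mathcal A^t$. A cluster consists of $t$ points in $\mathcal A^d$, whose $d$ coordinate tuples are i.i.d. copies of $\xi$. Reproduction points lie in $\mathcal B^d$, and $\rho$ is the sum over the coordinates of a function $\rho_0\colon\mathcal A\times\mathcal B\to[0,\infty]$. We assume one of the following:

1. The set $\mathcal B$ is finite, and for each $j$ some $b\in\mathcal B$ satisfies $\mathbb E[\rho_0(\xi_j,b)]<\infty$.
2. We have $\mathcal A=\mathcal B=\mathbb R$, $\rho_0(a,b)=(a-b)^2$, and $\mathbb E[\xi_j^2]<\infty$ for all $j$.

Let $R_B$ be the ordinary RD function of $\xi_B$ under the sum of the distortions $\rho_0$. Let $D_{\min}=\sum_j\mathbb E[\inf_b\rho_0(\xi_j,b)]$. For $\alpha\ge0$, define $\mathcal R_\alpha$ as the lower convex envelope of
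$$D\mapsto\min_{\mathcal P}\ \inf_{\sum_{B\in\mathcal P}D_B\le D}\ \sum_{B\in\mathcal P}\big(R_B(D_B)-\alpha\big)^+.\tag{10}$$
The following theorem is proved in Appendix C.

*Theorem 11:* If $d\to\infty$ and $(\log k)/d\to\alpha$, then
$$\frac{R(kdD)}{kd}\to\mathcal R_\alpha(D)\quad\text{for every }D>D_{\min}.$$
The limit is the same if each point carries its index $j\in[t]$ as a label and only points with equal labels may be matched.

### B. Example: Gaussian Distribution

Let $\xi$ be Gaussian with unit variances and nonsingular covariance matrix $\Sigma$, and use squared-error distortion. The functions $R_B$ are given by reverse water-filling on the eigenvalues of the submatrices $\Sigma_B$ [18]. The next result is proved in Appendix D.

*Corollary 12:*

(i) If $0<\delta\le\min\{\lambda_{\min}(\Sigma),e^{-2\alpha}\}$, then
$$\mathcal R_\alpha(t\delta)=\frac t2\log\frac1\delta+\min_{\mathcal P}\sum_{B\in\mathcal P}\Big(\frac12\log\det\Sigma_B-\alpha\Big).\tag{11}$$

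(ii) If all correlations equal $\gamma\in[0,1)$, then $\mathcal R_\alpha$ is, on $(0,\infty)$, the lower convex envelope of
$$D\mapsto\min\Big\{t\Big(\frac12\log\frac tD-\alpha\Big)^+,\ \big(R_{[t]}(D)-\alpha\big)^+\Big\}.$$

Part (ii) describes Gaussian offspring around a Gaussian parent. For $t=1$, it gives the limit $(\frac12\log\frac1D-\alpha)^+$ for the Gaussian example of [1].

It was suggested in [1] that dependence between points should lower the RD function. Formula (11) shows exactly when this happens to first order. In the stated range of $\delta$, the limiting rate is below that of independent points if and only if
$$-\tfrac12\log\det\Sigma_B>(|B|-1)\alpha\quad\text{for some }B.$$

### C. Sources with Memory

Let $(\xi_j)_{j\in\mathbb Z}$ be stationary, with $I_0=I((\xi_j)_{j\le0};(\xi_j)_{j>0})<\infty$, and assume condition 1 or 2. Consider $k$ independent particles, each with $d$ coordinates that are independent copies of this process. At time $j$, the source emits the pattern of the $k$ positions.

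Let $R^{(t)}$ be the RD function of the first $t$ patterns under the sum of their distortions. The RD function per time step is $\bar R(D)=\lim_tR^{(t)}(tD)/t$. By subadditivity, this limit exists and equals the infimum over $t$. Let $\mathcal R_\alpha^{(t)}$ be the function $\mathcal R_\alpha$ for $(\xi_1,\dots,\xi_t)$.

*Corollary 13:* If $(\log k)/d\to\alpha$ and $\delta>\mathbb E[\inf_b\rho_0(\xi_0,b)]$, then
$$\lim_{d\to\infty}\frac{\bar R(kd\delta)}{kd}=\lim_{t\to\infty}\frac{\mathcal R^{(t)}_\alpha(t\delta)}t.$$
In particular, consider a Gauss–Markov process with covariance $a^{|i-j|}$, $0\le a<1$, under squared error. For $0<\delta\le\min\{\frac{1-a}{1+a},e^{-2\alpha}\}$, the limit is
$$\frac12\log\frac1\delta-\max\Big\{\alpha,\ \frac12\log\frac1{1-a^2}\Big\}.\tag{12}$$

*Proof:* We use the blocking argument of [19]. Divide $qt$ time steps into $q$ blocks of length $t$. Let $\mathsf Z_l$ be the labeled trajectories in block $l$ and $\mathsf Y_l$ the reproductions in that block. We may take the reproductions to depend on the trajectories only through the patterns. The chain rule gives
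$$I(\mathsf Z_{1:q};\mathsf Y_{1:q})\ge\sum_{l=1}^q\big(I(\mathsf Z_l;\mathsf Y_l)-I(\mathsf Z_l;\mathsf Z_{1:l-1})\big).$$
Each subtracted term is at most $kdI_0$. By convexity of $R^{(t)}$,
$$R^{(t)}(tD)-kdI_0\le t\bar R(D)\le R^{(t)}(tD).$$
We apply the labeled version of Theorem 11 and then let $t\to\infty$.

In the Gauss–Markov case, $\lambda_{\min}(\Sigma)\ge(1-a)/(1+a)$ and $I_0=-\frac12\log(1-a^2)$. Furthermore, $\det\Sigma_B\ge(1-a^2)^{|B|-1}$, with equality for intervals. The minimum in (11) is therefore $-\alpha-(t-1)\max\{\alpha,I_0\}$. ∎

Thus, in (12), the savings from memory and from omitting the order do not add. Only the larger of the two is available.

## VII. Matérn Cluster Point Processes

We now fix the dimension $d$. Let $\mathsf K$ be Poisson with mean $k\ge1$. Each cluster has an unobserved parent that is uniform on $[0,1]^d$. Its $\mathsf t$ points are independent and uniform in the ball of radius $\sigma\in(0,1]$ around the parent. Write $\bar t=\mathbb E[\mathsf t]$. The classical Matérn model corresponds to a Poisson size conditioned to be positive. We use squared-error distortion and allow all reproduction points in $\mathbb R^d$.

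*Theorem 14:* For $0<\delta\le1/16$, let $A=\log^+(1/(k\delta^d))$ and $A'=d\log^+(\sigma/\delta)$. Then
$$\frac{R(k\bar t\delta^2)}k=A+(\bar t-1)\min\{A,A'\}+O\Big(\log\log\frac1\delta\Big),$$
uniformly in $k$ and $\sigma$. The implied constant depends only on $d$ and the law of $\mathsf t$.

*Proof:* In this proof, $C$ may depend on $d$. Let $\psi_b=d\log(1/\delta)+(b-1)A'$. Then
$$\min_{\mathcal P}\sum_{B\in\mathcal P}(\psi_{|B|}-\log k)^+=A+(t-1)\min\{A,A'\}.\tag{13}$$
Indeed, singletons give zero if $A=0$. Otherwise, the sum equals $|\mathcal P|A+(t-|\mathcal P|)A'$.

Let $\mathcal Y$ be a cubic grid in $[-1,2]^d$ with mesh comparable to $\delta$ and covering radius at most $\delta$. Then $\mathcal E=O(\log\log(1/\delta))$.

For the upper bound, round each source point to $\mathcal Y$. The tuple $\mathsf y_B$ takes at most $M_B=C^{|B|}e^{\psi_{|B|}}$ values. By Jensen's inequality, the mean of $(\imath_B-\log k)^+$ given $\mathsf t$ is at most $\log(1+M_B/k)$. Theorem 10 and (13) give the bound.

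For the lower bound, project each reproduction point onto $[-1,2]^d$ and round it to $\mathcal Y$. This does not increase the mutual information, and the distortion stays below $4k\bar t\delta^2$. For fixed $y_j$, the variable $\exp(-\|\mathsf x_j-y_j\|^2/\delta^2)$ has mean at most $C\delta^d$. Its conditional mean given the parent is at most $Ce^{-A'}$. By conditional independence,
$$g_B(x,y_B)=\exp\big(\psi_{|B|}-C|B|-\rho(x_B,y_B)/\delta^2\big)$$
is a weight family for a suitable $C$. For this family, $j_k(x,y)$ is at least (13) minus $Ct+\rho(x,y)/\delta^2$. Theorem 7 completes the proof. ∎

## VIII. Conclusion

We reduced the RD function of a cluster PP to an optimization over one cluster, with an error of optimal order. Up to this error, it is optimal to cut the clusters into blocks, quantize each block separately, and transmit the indices as a multiset. In high dimension, this gives exact formulas for dependent points and for sources with memory.

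The error is additive, so Theorem 4 does not determine the leading term when the rate per point is of order $\log\Lambda$ or smaller. Repulsive models, such as determinantal and Gibbs PPs, are not covered. Finally, our codebooks are random, and the encoder samples a clustering of the observed pattern. Computationally efficient versions of these steps remain to be found.

## Appendix A: Proof of Theorem 6

Let $\mathsf K=k$ and $M=k^{k+1}$. Let $\xi=(\xi_{u,j})_{u\in[M],\,0\le j\le t}$ have independent entries, each uniform on $[k]$. The cluster is $((\xi,1),\dots,(\xi,t))$, and $\mathcal Y=[M]\times[k]$. Thus, $\log\Lambda=(1+o(1))\log k$. Define
$$\rho((\xi,j),(u,a))=\begin{cases}0&\text{if }\xi_{u,0}=1\text{ and }\xi_{u,j}=a,\\1&\text{otherwise,}\end{cases}$$
and let $D=te^{-k}$.

With probability at least $1-(1-k^{-k})^M\ge1-e^{-k}$, some $u$ satisfies $\xi^{(i)}_{u,0}=1$ for all $k$ clusters. Choose the first such $u$, or $u=1$ if there is none. Reproduce each point $(\xi,j)$ by $(u,\xi_{u,j})$. The expected distortion is at most $kD$, and the reproduction pattern takes at most $M2^{kt+k}$ values. Hence,
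$$R(kD)/k\le\log k+Ct.$$

Now take any test channel of distortion at most $D$. For fixed $y_B$, we have $\Pr[\rho(\mathsf x_B,y_B)=0]\le k^{-|B|-1}$. A change of measure gives
$$\Pr\big[\rho(\mathsf x_B,\mathsf y_B)=0,\ \imath_B\le(|B|+1)\log k-\log\log k\big]\le\frac1{\log k}.$$
Consequently, with probability at least $1-D-2^t/\log k$, the sum in (3) is at least $t\log k-t\log\log k$ for every partition. Thus, $r_k(D)\ge(t-o(1))\log k$. ∎

## Appendix B: Proof of Lemma 8

We use three standard facts.

- **Superadditivity.** If the $\mathsf u_i$ are independent, then $I(\mathsf u_{1:N};\mathsf v)\ge\sum_iI(\mathsf u_i;\mathsf v)$.
- **Donsker–Varadhan inequality** [20]. If $\Phi\ge1$ and $\mathsf u'$ is a copy of $\mathsf u$ independent of $\mathsf v$, then
$$I(\mathsf u;\mathsf v)\ge\mathbb E[\log\Phi(\mathsf u,\mathsf v)]-\log\mathbb E[\Phi(\mathsf u',\mathsf v)].\tag{14}$$
- **Marton's inequality** [15]. A law $\mu$ on $n$-tuples over a finite set can be coupled with a product law $\nu^n$ so that the expected number of differing entries is at most $\sqrt{nD_{\rm KL}(\mu\|\nu^n)}$.

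Apply an independent uniform permutation to the pairs $(\mathsf x^{(i)},\mathsf y^{(i)})$. This preserves the right-hand side of the claim and cannot increase the left-hand side. We may therefore assume that the pairs are exchangeable. Set
$$\Gamma=t\Lambda,\qquad n=\lceil N/\Gamma^4\rceil.$$

### B.1 Construction of Independent Batches

By exchangeability, the entropies $h_l=H(\mathsf y^{(l+1)}\mid\mathsf y^{(1:l)})$, $0\le l<N$, are nonincreasing. They lie in $[0,\Gamma]$, and $\Gamma^3(n-1)<N/\Gamma$. Hence, there is an $m=q(n-1)$ with $q\in\{0,\dots,\Gamma^3-1\}$ such that
$$h_m-h_{m+n-1}\le\Gamma^{-2},\qquad m+n-1\le N/\Gamma.$$
Let $\mathsf S=\mathsf y^{(1:m)}$, so that $H(\mathsf S)\le m\Gamma\le N$. From the remaining indices, form $b=\lfloor(N-m)/n\rfloor\le\Gamma^4$ disjoint batches of size $n$. At most $N/\Gamma$ of the $N$ indices belong to no batch.

Let $\nu_{\mathsf S}$ be the law of $\mathsf y^{(m+1)}$ given $\mathsf S$. For any batch, the expected divergence of its conditional law from $\nu_{\mathsf S}^n$ is
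$$nh_m-\sum_{l=0}^{n-1}h_{m+l}\le n\Gamma^{-2}.$$
We apply Marton's inequality given $\mathsf S$, followed by Jensen's inequality. This yields tuples $\tilde{\mathsf y}^{(i)}$ that, given $\mathsf S$, are i.i.d. with law $\nu_{\mathsf S}$ within each batch, and that satisfy
$$\sum_{i\text{ in a batch}}\Pr[\tilde{\mathsf y}^{(i)}\ne\mathsf y^{(i)}]\le N/\Gamma.\tag{15}$$

### B.2 Cost of the Side Information

Let $\mathsf L_{\beta,j}$ be the multiset of the points $\tilde{\mathsf y}^{(i)}_j$ with $i$ in batch $\beta$. Write $\mathsf L_\beta=(\mathsf L_{\beta,j})_{j\in[t]}$ and $\mathsf G=(\mathsf S,\mathsf L_1,\dots,\mathsf L_b)$. Given $\mathsf Y$, the following data determine $\mathsf G$:

- the sample $\mathsf S$;
- for each point of $\mathsf Y$, its position $j$ and its batch, if any, which is one of $t(b+1)\le\Gamma^5$ labels;
- the set of indices with $\tilde{\mathsf y}^{(i)}\ne\mathsf y^{(i)}$, and both tuples for each such index.

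By (15), the last item has entropy at most $N\log2+2N$. Thus, $H(\mathsf G\mid\mathsf Y)\le4N+5Nt\log\Gamma$. Superadditivity now gives
$$I(\mathsf x^{(1:N)};\mathsf Y)\ge\sum_{\beta=1}^b\ \sum_{i\text{ in batch }\beta}I(\mathsf x^{(i)};\mathsf S,\mathsf L_\beta)-CNt\log\Gamma.\tag{16}$$

### B.3 Information About One Cluster

Define
$$V(x,\mathsf S)=1+\sum_Bt^{-|B|}\sum_{y\in\mathcal Y^t}\nu_{\mathsf S}(y)\,g_B(x,y_B).$$
By (2) and (5), $\int V(x,\mathsf S)\,\mathrm dP_t(x)\le e$. Hence, (14) and superadditivity imply
$$\sum_{i=1}^N\mathbb E[\log V(\mathsf x^{(i)},\mathsf S)]\le H(\mathsf S)+N\le2N.\tag{17}$$

Fix a batch $\beta$ and set
$$a_B(x,y_B)=\frac{t^{-|B|}g_B(x,y_B)}{nV(x,\mathsf S)},$$
$$\Phi(x,\mathsf S,\mathsf L_\beta)=\max_{y\in\mathsf L_{\beta,1}\times\cdots\times\mathsf L_{\beta,t}}\ \min_{\mathcal P}\prod_{B\in\mathcal P}\max\{1,a_B(x,y_B)\}.$$
For a tuple $y$ in this maximum, choose indices $i(j)$ in the batch with $y_j=\tilde{\mathsf y}^{(i(j))}_j$. The level sets of $j\mapsto i(j)$ form a partition whose blocks come from distinct tuples $\tilde{\mathsf y}^{(i)}$. Using this partition in the minimum gives
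$$\Phi(x,\mathsf S,\mathsf L_\beta)\le\prod_{i\text{ in batch }\beta}\Big(1+\sum_Ba_B(x,\tilde{\mathsf y}^{(i)}_B)\Big).$$
For fixed $x$ and given $\mathsf S$, the $n$ factors are independent. By the definition of $V$, each has mean at most $1+1/n$. Therefore, $\mathbb E[\Phi(x,\mathsf S,\mathsf L_\beta)]\le e$ for every $x$, and (14) yields
$$I(\mathsf x^{(i)};\mathsf S,\mathsf L_\beta)\ge\mathbb E[\log\Phi(\mathsf x^{(i)},\mathsf S,\mathsf L_\beta)]-1.\tag{18}$$

Write $\mathsf j_i=j_N(\mathsf x^{(i)},\mathsf y^{(i)})$. For $i$ in batch $\beta$, we claim that
$$\log\Phi(\mathsf x^{(i)},\mathsf S,\mathsf L_\beta)\ge\min\{\mathsf j_i,\Gamma\}-\Gamma\,\mathbb 1\{\tilde{\mathsf y}^{(i)}\ne\mathsf y^{(i)}\}-t\log t-t\log V(\mathsf x^{(i)},\mathsf S).\tag{19}$$
If $\tilde{\mathsf y}^{(i)}=\mathsf y^{(i)}$, this follows by taking $y=\mathsf y^{(i)}$ in the maximum and using $n\le N$. Otherwise, the right-hand side is nonpositive, while $\Phi\ge1$.

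It remains to remove the truncation at $\Gamma$. The one-block partition gives $j_N\le\log^+g_{[t]}$. By (5),
$$\mathbb E[g_{[t]}(\mathsf x^{(i)},\mathsf y^{(i)})]\le\sum_{y\in\mathcal Y^t}\mathbb E[g_{[t]}(\mathsf x^{(i)},y)]\le e^\Gamma.$$
Since $\log^+z\le z$, it follows that $\mathbb E[(\mathsf j_i-\Gamma)^+]\le1$. The indices outside the batches contribute at most $N$ to $\sum_i\min\{\mathsf j_i,\Gamma\}$.

By (15) and (17)–(19), the double sum in (16) is therefore at least
$$\sum_{i=1}^N\mathbb E[\mathsf j_i]-4N-2Nt-Nt\log t.$$
This proves the lemma. ∎

## Appendix C: Proof of Theorem 11

### C.1 Finite Reproduction Alphabet

Under condition 1, we have $\mathcal E=O(\log d)$.

*Upper bound.* Fix $\mathcal P$ and levels $D_B$ as in (10). For each block, choose a channel acting on $\xi_B$ with distortion at most $D_B$ and mutual information at most $R_B(D_B)+\varepsilon$. Apply these channels independently to all blocks and coordinates. Each $\imath_B$, $B\in\mathcal P$, is then a sum of $d$ i.i.d. integrable variables.

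By Theorem 10 and the law of large numbers in $L^1$, the function $\limsup_dR(kdD)/(kd)$ is at most (10). This function is convex in $D$, so it is at most $\mathcal R_\alpha(D)$.

*Lower bound.* For $s>0$, let
$$F_B(s)=\inf_\Delta\big[(R_B(\Delta)-\alpha)^++s\Delta\big],$$
where $\Delta$ ranges over the levels at which $R_B$ is finite. Convex duality gives, for $D>D_{\min}$,
$$\mathcal R_\alpha(D)=\sup_{s>0}\Big[\min_{\mathcal P}\sum_{B\in\mathcal P}F_B(s)-sD\Big].\tag{20}$$
Write $z^+=\max_{0\le\lambda\le1}\lambda z$. Since $R_B$ is convex, the minimax theorem provides, for each $\varepsilon>0$, a $\lambda_B\in(0,1]$ with
$$\lambda_B\Big(\inf_\Delta[R_B(\Delta)+s_B\Delta]-\alpha\Big)\ge F_B(s)-\varepsilon,\qquad s_B=s/\lambda_B.\tag{21}$$
If the optimal multiplier is zero, replacing it by a small $\lambda_B>0$ loses at most $\lambda_B\alpha$.

We next use the usual dual variables of RD theory [21]. Let the distribution $Q$ on $\mathcal B^B$ minimize $\mathbb E[\phi_B(\xi_B)]$, where
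$$\phi_B(a)=-\log\sum_bQ(b)e^{-s_B\rho_0(a,b)}\ge0$$
and $\rho_0$ is summed over $B$. The minimum is finite by condition 1. Moving $Q$ toward a point mass shows that
$$\mathbb E\big[e^{\phi_B(\xi_B)-s_B\rho_0(\xi_B,b)}\big]\le1\quad\text{for all }b.$$
The channel $Q(b)e^{\phi_B(a)-s_B\rho_0(a,b)}$ shows that $\mathbb E[\phi_B(\xi_B)]\ge\inf_\Delta[R_B(\Delta)+s_B\Delta]$.

Let $T_B(x)$ be the sum of $\phi_B$ over the $d$ coordinates of $x_B$. Then $g_B=\exp(T_B(x)-s_B\rho(x_B,y_B))$ is a weight family. Since $z^+\ge\lambda_Bz$,
$$j_k(x,y)+s\rho(x,y)\ge\min_{\mathcal P}\sum_{B\in\mathcal P}\lambda_B\big(T_B(x)-\log k\big).$$
We have $T_B(\mathsf x)/d\to\mathbb E[\phi_B(\xi_B)]$ in $L^1$. Theorem 7 and (21) therefore give
$$\liminf_d\frac{R(kdD)}{kd}\ge\min_{\mathcal P}\sum_{B\in\mathcal P}F_B(s)-t\varepsilon-sD.$$
Now let $\varepsilon\to0$ and use (20).

The labeled version is the special case with alphabets $\mathcal A\times[t]$ and $\mathcal B\times[t]$ and infinite distortion between different labels. The functions $R_B$ are unchanged.

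### C.2 Squared-Error Distortion

Clip each reproduction coordinate to $[-1/\varepsilon,1/\varepsilon]$ and round it to a grid of mesh $\varepsilon$. At a source value $a$, the absolute error grows by at most $e(a)=\varepsilon+(|a|-1/\varepsilon)^+$. Let $\eta^2=\sum_j\mathbb E[e(\xi_j)^2]$, which tends to zero with $\varepsilon$.

Use the superscript $\varepsilon$ for functions with reproduction restricted to the grid. Data processing and Minkowski's inequality give
$$\mathcal R^\varepsilon_\alpha\big((\sqrt D+\eta)^2\big)\le\mathcal R_\alpha(D)\le\mathcal R_\alpha^\varepsilon(D).$$
The same inequalities hold for $R(kdD)/(kd)$, with or without labels. By Section C.1, for $\eta<\sqrt D$, all limit points of this ratio lie between $\mathcal R_\alpha((\sqrt D+\eta)^2)$ and $\mathcal R_\alpha((\sqrt D-\eta)^2)$. The convex function $\mathcal R_\alpha$ is continuous on $(0,\infty)$, so letting $\varepsilon\to0$ completes the proof. ∎

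## Appendix D: Proof of Corollary 12

(i) The Shannon lower bound gives
$$R_B(D_B)\ge\frac12\log\det\Sigma_B-\frac{|B|}2\log\frac{D_B}{|B|}.$$
We drop the positive parts in (10) and apply Jensen's inequality. This bounds (10) from below by the right-hand side of (11), for every $\delta=D/t>0$. That bound is convex in $D$ and hence also holds for $\mathcal R_\alpha$.

Conversely, take $D_B=|B|\delta$. The Shannon lower bound is then attained because $\delta\le\lambda_{\min}(\Sigma_B)$. Since $\Sigma_B$ has an eigenvalue of at least one, $R_B(|B|\delta)\ge\frac12\log(1/\delta)\ge\alpha$. The positive parts thus have no effect.

(ii) Fix $s>0$ and write $F_b$ for $F_B(s)$ with $|B|=b$. By (20), it suffices to prove
$$F_b\ge b\min\{F_1,F_t/t\},\qquad1\le b\le t.\tag{22}$$
The matrix $\Sigma_B$ has the eigenvalue $\mu_b=1+(b-1)\gamma$ once and the eigenvalue $1-\gamma$ with multiplicity $b-1$. Set $\theta=1/(2s)$ and $f(\mu)=\frac12\log^+(\mu/\theta)+s\min\{\mu,\theta\}$. For real $b\in[1,t]$, define
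$$u(b)=f(\mu_b)+(b-1)f(1-\gamma)-\alpha,$$
$$v(b)=\frac12\log^+\frac{\mu_b}\theta+\frac{b-1}2\log^+\frac{1-\gamma}\theta.$$
The function $u$ is concave because $f$ is. The function $v$ is continuous and nondecreasing. For integer $b$, it is the water-filling rate at slope $-s$, and $F_b=u(b)$ whenever $v(b)\ge\alpha$.

If $v(b)\le\alpha$, the infimum defining $F_b$ is attained at rate $\alpha$. Each component then has distortion at least $e^{-2\alpha}$, so $F_b\ge sbe^{-2\alpha}\ge bF_1$.

If $v(b)>\alpha$, let $b_0\in[1,b]$ be the smallest real number with $v(b_0)\ge\alpha$. We claim that $u(b_0)\ge b_0F_1$. For $b_0=1$, equality holds. For $b_0>1$, we have $v(b_0)=\alpha$ and hence $\theta\ge\mu_{b_0}e^{-2\alpha}$. Thus,
$$u(b_0)=s\big(\min\{\mu_{b_0},\theta\}+(b_0-1)\min\{1-\gamma,\theta\}\big)\ge sb_0e^{-2\alpha}\ge b_0F_1.$$
Since $u(t)=F_t$, concavity of $u$ on $[b_0,t]$ gives (22). ∎

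## References

[1] G. Koliander, D. Schuhmacher, and F. Hlawatsch, "Rate-distortion theory of finite point processes," *IEEE Trans. Inf. Theory*, vol. 64, 2018; arXiv:1704.05758.

[2] D. J. Daley and D. Vere-Jones, *An Introduction to the Theory of Point Processes*, vol. II, 2nd ed. Springer, 2008.

[3] L. R. Varshney and V. K. Goyal, "Benefiting from disorder: Source coding for unordered data," arXiv:0708.2310, 2007.

[4] D. Severo, J. Townsend, A. Khisti, A. Makhzani, and K. Ullrich, "Compressing multisets with large alphabets," *IEEE J. Sel. Areas Inf. Theory*, vol. 3, 2022.

[5] I. Rubin, "Information rates and data-compression schemes for Poisson processes," *IEEE Trans. Inf. Theory*, vol. 20, 1974.

[6] A. Lapidoth, A. Malär, and L. Wang, "Covering point patterns," arXiv:1102.3080, 2011.

[7] N. V. Shende and A. B. Wagner, "Functional covering of point processes," arXiv:2204.09188, 2022.

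[8] O. E. Dai, D. Cullina, and N. Kiyavash, "Database alignment with Gaussian features," in *Proc. AISTATS*, 2019.

[9] I. Shomorony and R. Heckel, "DNA-based storage: Models and fundamental limits," *IEEE Trans. Inf. Theory*, vol. 67, 2021.

[10] J. Liu and N. Raviv, "The capacity of the noisy torn paper channel and the noisy shuffling channel," arXiv:2610.19300, 2026.

[11] V. Anantharam and F. Baccelli, "Capacity and error exponents of stationary point processes under random additive displacements," *Adv. Appl. Probab.*, vol. 47, 2015.

[12] C. Chan, A. Al-Bashabsheh, Q. Zhou, T. Kaced, and T. Liu, "Info-clustering: A mathematical theory for data clustering," *IEEE Trans. Mol. Biol. Multi-Scale Commun.*, vol. 2, 2016.

[13] A. Montanari, "Estimating random variables from random sparse observations," *Eur. Trans. Telecommun.*, vol. 19, 2008.

[14] P. Raghavendra and N. Tan, "Approximating CSPs with global cardinality constraints using SDP hierarchies," in *Proc. SODA*, 2012.

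[15] K. Marton, "A simple proof of the blowing-up lemma," *IEEE Trans. Inf. Theory*, vol. 32, 1986.

[16] P. Harsha, R. Jain, D. McAllester, and J. Radhakrishnan, "The communication complexity of correlation," *IEEE Trans. Inf. Theory*, vol. 56, 2010.

[17] P. Elias, "Efficient storage and retrieval by content and address of static files," *J. ACM*, vol. 21, 1974.

[18] T. Berger, *Rate Distortion Theory*. Prentice-Hall, 1971.

[19] A. D. Wyner and J. Ziv, "Bounds on the rate-distortion function for stationary sources with memory," *IEEE Trans. Inf. Theory*, vol. 17, 1971.

[20] Y. Polyanskiy and Y. Wu, *Information Theory: From Coding to Learning*. Cambridge Univ. Press, 2025.

[21] I. Csiszár, "On an extremum problem of information theory," *Studia Sci. Math. Hungar.*, vol. 9, 1974.
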